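\documentclass[10pt]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsfonts}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tH}{\tilde{\mathbf H}}
\newcommand{\tY}{\tilde{\mathbf Y}}

\begin{document}

\title{MIMO Multiple Access Channel with an Arbitrarily Varying
Eavesdropper: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-user Gaussian MIMO multiple access channel is considered in
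the presence of a noiseless eavesdropper whose channel changes
arbitrarily over time and is unknown to the legitimate terminals. Its
secrecy degrees of freedom (s.d.o.f.) region under strong secrecy was
determined by He, Khisti and Yener. Their converse separates three
ranges of the number of eavesdropper antennas and rests on an
induction over a recursively constructed family of eavesdroppers. A
short proof of the same theorem is given here. The converse uses one
chain-rule expansion and two eavesdroppers, and covers all antenna
configurations at once. From any code it extracts a time-sharing
parameter at which orthogonal transmission gives both users at least
the same s.d.o.f. The single-user wiretap code needed for
achievability is also derived, so that the only coding theorem
invoked is the one for a channel without an eavesdropper.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
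The study of secrecy against an adversary with unlimited computing
power began with Shannon \cite{shannon}, and was carried over to noisy
channels by Wyner \cite{wyner} and by Csisz\'ar and K\"orner \cite{ck}.
For terminals with several antennas, both signaling methods and the
secrecy capacity are well understood when the transmitter has some
knowledge of the eavesdropper's channel, see e.g., \cite{goel,kw}.

He and Yener \cite{hy} dropped this knowledge and kept only a bound on
the number of eavesdropper antennas. They found the secrecy degrees of
freedom (s.d.o.f.) of the single-user multi-input-multi-output (MIMO)
channel, and of the MIMO multiple access channel (MIMO-MAC) with equal
numbers of antennas at the legitimate terminals. He, Khisti and Yener
\cite{hky} then determined the region of the two-user MIMO-MAC for
arbitrary channel matrices. The difficult part of \cite{hky} is the
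converse. After a generalized singular value decomposition (GSVD), it
splits into three cases. Two of them require a weighted-sum-rate
bound, which is obtained by moving a window cyclically over the links
shared by the users and running an induction with two kinds of steps.
We know of no other proof of this theorem.

Our contribution is a proof with no induction and no division into
cases. We use the chain rule to assign to each link a single number,
which measures how much of that link user~1 occupies. One eavesdropper
shows that user~2 loses whatever user~1 occupies on a certain set of
shared links. A second eavesdropper leaves to user~1 only the least
occupied links of that set. Since the smallest of several numbers have
at most the average value, the two bounds place the rate pair below a
time-sharing point. The single-user converse of \cite{hy} is not
needed, and a choice of basis takes the place of the GSVD.

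Several ingredients come from earlier work. Orthogonal transmission,
the reduction to parallel links by changing the noise, and the use of
a different eavesdropper for each user, who taps that user's private
links first, are all from \cite{hky}. Our Lemma~\ref{lem:two} is a
common, shorter form of Lemmas~1 and~2 of that paper. Comparing
conditional entropies with the terms of one fixed chain-rule expansion
is a standard way to prove subset inequalities of Han's type
\cite{han,mt}, and the cyclic windows of \cite{hky} resemble those of
\cite{jml}. The step we add is to choose the second eavesdropper from
these terms and to read the time-sharing parameter off them. For the
single-user code, which \cite{hky} quotes from \cite{hy}, we include a
brief proof assembled from known hashing techniques \cite{bbcm,bt,tv}.

Later work has treated the broadcast counterpart of this model
\cite{hkybc}, the MIMO-MAC with a known or a randomly fading
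eavesdropper channel \cite{mu1,mu2}, and multiple access channels in
which a subset of the transmitted symbols is tapped \cite{ny}. These
are different models, and none of their results is used here.

Section~\ref{sec:model} sets up the problem, and
Section~\ref{sec:motivation} shows the idea on an example.
Section~\ref{sec:mainresult} states the theorem. It is proved for
parallel links in Section~\ref{sec:parallel} and transferred to
general channel matrices in Section~\ref{sec:general}.
Section~\ref{sec:conclusion} contains closing remarks.

Logarithms are to base $2$, and $[x]^+=\max\{x,0\}$. For an index set
$\cJ$, we write $\cJ^c$ for its complement and $V_\cJ$ for
$(V_j)_{j\in\cJ}$, and $V_{<j}$ stands for $(V_1,\ldots,V_{j-1})$. The
symbol $\delta_n$ denotes a sequence tending to $0$, which may change
from line to line. For a matrix, $\|\cdot\|$ is the operator norm,
$(\cdot)^H$ the conjugate transpose and $(\cdot)^\dagger$ the
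pseudo-inverse.

\section{System Model}
\label{sec:model}
Transmitter $k\in\{1,2\}$, the receiver and the eavesdropper have
$N_{T_k}$, $N_R$ and $N_E$ antennas, respectively. At time
$i=1,\ldots,n$ the receiver and the eavesdropper observe
\begin{align}
\bY(i)&=\bH_1\bX_1(i)+\bH_2\bX_2(i)+\bZ(i),\label{eq:main}\\
\tY(i)&=\tH_1(i)\bX_1(i)+\tH_2(i)\bX_2(i),\label{eq:eve}
\end{align}
where the $\bZ(i)$ are i.i.d.\ $\mathcal{CN}(\mathbf 0,\bI)$ and
independent of everything sent. The complex matrices $\bH_1,\bH_2$ and
the number $N_E$ are known to everyone. The sequence
$\gamma=(\tH_1(i),\tH_2(i))_{i\le n}$ is arbitrary, does not depend on
the transmitted signals, and is known to the eavesdropper alone. We
write $\tY^n_\gamma$ for the corresponding output.

User $k$ maps a uniform message $W_k$ to $\bX_k^n$ with the help of
private randomness. Thus $(W_1,\bX_1^n)$ and $(W_2,\bX_2^n)$ are
independent. Let $\cR(P)$ be the set of rate pairs
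$(R_{s,1},R_{s,2})$, $R_{s,k}=\lim_n H(W_k)/n$, of sequences of codes
that have vanishing error probability and satisfy the power constraints
\begin{equation}
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n \mathrm E\|\bX_k(i)\|^2\le P,
\quad k=1,2,\label{eq:power}
\end{equation}
and the uniform strong secrecy constraint
\begin{equation}
\lim_{n\to\infty}\ \sup_\gamma I(W_1,W_2;\tY^n_\gamma)=0.
\label{eq:secrecy}
\end{equation}
The codes we construct satisfy $\|\bX_k(i)\|^2\le P$ for every symbol,
so the result is the same if \eqref{eq:power} is imposed without the
expectation.

The s.d.o.f.\ region is the set of limits $(d_1,d_2)$ of
$(R_{s,1},R_{s,2})/\log P$ as $P\to\infty$, where
$(R_{s,1},R_{s,2})\in\cR(P)$.\footnote{In \cite{hky} a limit superior
is written for each coordinate. As in the converse there, both are
understood along a common sequence of powers. By \eqref{eq:sandwich}
below, it makes no difference whether convergence is required along
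one sequence or as $P\to\infty$.}

\section{Motivation}
\label{sec:motivation}
Consider three parallel links and $N_E=1$. Link~1 belongs to user~2
alone, and on links~2 and~3 the signals of the two users add. When the
other user is silent, user~1 achieves one s.d.o.f.\ and user~2 achieves
two. Time sharing therefore gives $2d_1+d_2\le2$. We outline why no code
does better, ignoring lower-order terms; the full argument is in
Section~\ref{subsec:converse}.

Let $U_j$ be the output sequence of link $j$ with the signal of user~2
removed, and put
\begin{equation}
e_2=h(U_2),\qquad e_3=h(U_3|U_2).
\end{equation}
Each link can carry about $L=n\log P$ bits, and $e_j$ is the part
charged to user~1. If the eavesdropper taps link~1, the message of
user~2 must pass through links~2 and~3, where user~1 interferes. Hence
\begin{equation}
nR_{s,2}\lesssim 2L-h(U_2,U_3)=2L-(e_2+e_3).\label{eq:ex2}
\end{equation}
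If it taps the signal of user~1 on link~2, then
$nR_{s,1}\lesssim h(U_3|U_2)=e_3$. If it taps that signal on link~3,
then $nR_{s,1}\lesssim h(U_2|U_3)\le e_2$. The better of these two
choices gives
\begin{equation}
nR_{s,1}\lesssim\min\{e_2,e_3\}\le\tfrac12(e_2+e_3).\label{eq:ex1}
\end{equation}
With $\theta=(e_2+e_3)/(2L)$, the bounds read $d_1\le\theta$ and
$d_2\le2(1-\theta)$. This is what the users obtain when user~1 transmits
for a fraction $\theta$ of the time. The general converse is the same
computation.

\section{Main Result}
\label{sec:mainresult}
Let $r_1$, $r_2$ and $r_0$ be the ranks of $\bH_1$, $\bH_2$ and
$[\,\bH_1\,|\,\bH_2\,]$, and let
\begin{equation}
m_k=[r_k-N_E]^+,\quad k=1,2.
\end{equation}

\begin{theorem}[He, Khisti and Yener \cite{hky}]
\label{thm:main}
For all $\bH_1$, $\bH_2$ and $N_E$, the s.d.o.f.\ region equals the
convex hull $\cD$ of
\begin{align}
&p_0=(0,0),\qquad p_1=(m_1,0),\qquad p_2=(0,m_2),\\
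&p_3=\left(m_1,\ [r_0-r_1-N_E]^+\right),\\
&p_4=\left([r_0-r_2-N_E]^+,\ m_2\right).
\end{align}
\end{theorem}

We shall find constants $\kappa_-,\kappa_+>0$, independent of $P$, such
that for all large $P$
\begin{equation}
\log(\kappa_-P)\cdot\cD\ \subseteq\ \cR(P)\ \subseteq\
\log(\kappa_+P)\cdot\cD.\label{eq:sandwich}
\end{equation}
Dividing by $\log P$ then gives the theorem. We assume $r_0\ge1$, since
otherwise the receiver observes only noise.

Note that $\cD$ contains every nonnegative pair that lies
coordinatewise below one of its points. Indeed, as $r_0\le r_1+r_2$,
setting a coordinate to zero maps each $p_i$, and hence all of $\cD$,
into $\cD$. For the converse it is thus enough to bound the rate pair
by a point of the segment joining $p_3$ and $p_4$.

\section{Proof for the Parallel Channel Model}
\label{sec:parallel}
In this model there are $r_0$ links, divided into sets $\cA$, $\cB$ and
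$\cC$ of sizes
\begin{equation}
|\cA|=r_0-r_2,\quad|\cB|=r_1+r_2-r_0,\quad|\cC|=r_0-r_1.
\label{eq:sizes}
\end{equation}
User~1 has the $r_1$ links in $\cA\cup\cB$, and user~2 has the $r_2$
links in $\cB\cup\cC$. The input $\bX_k(i)\in\mathbb C^{r_0}$ is zero
outside the links of user $k$, and the receiver observes
\begin{equation}
\bY(i)=\bX_1(i)+\bX_2(i)+\bZ(i).\label{eq:parallel}
\end{equation}
The eavesdropper is still given by \eqref{eq:eve}. We denote the set of
achievable rate pairs of this model by $\cR_\parallel(P)$, and prove
\eqref{eq:sandwich} for it.

\subsection{Achievability}
\label{subsec:achievability}
The scheme is that of \cite{hky}. It uses the following single-user
result, which is due to \cite{hy} apart from the form of the power
constraint.

\begin{lemma}
\label{lem:single}
Let $t>N_E$. There is a $\kappa>0$ such that, for all large $P$, the
channel $\bY(i)=\bX(i)+\bZ(i)$ on $\mathbb C^t$ has codes of rate
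$(t-N_E)\log(\kappa P)$ with $\|\bX(i)\|^2\le P$, vanishing error
probability, and $I(W;(\tH(i)\bX(i))_{i\le n})\to0$ uniformly over all
sequences of $N_E\times t$ matrices $\tH(i)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:single}.
\end{IEEEproof}

To obtain $p_3$, user~1 applies Lemma~\ref{lem:single} on $\cA\cup\cB$
and user~2 applies it on $\cC$. A user who is assigned at most $N_E$
links stays silent. The two signals do not interfere at the receiver.
The eavesdropper's output is the sum of the sequences
$\tY_k^n=(\tH_k(i)\bX_k(i))_{i\le n}$, $k=1,2$. Since the users are
independent,
\begin{align}
I(W_1,W_2;\tY^n_\gamma)&\le I(W_1,W_2;\tY_1^n,\tY_2^n)\notag\\
&=I(W_1;\tY_1^n)+I(W_2;\tY_2^n),
\end{align}
which tends to zero uniformly in $\gamma$.

Exchanging the users gives $p_4$, and silencing one or both gives
$p_0$, $p_1$ and $p_2$. When independent codes are used in disjoint time
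slots, their leakages add, so time sharing preserves
\eqref{eq:secrecy}. Any rate can be lowered by treating some message
bits as private randomness. Hence
$\log(\kappa P)\cdot\cD\subseteq\cR_\parallel(P)$ for some $\kappa>0$
and all large $P$.

\subsection{Converse}
\label{subsec:converse}
By symmetry assume $r_1\le r_2$. Number the links $1,\ldots,r_0$ so that
$\cA$ comes first, then $\cC$, and the shared links $\cB$ come last.
Fix a sequence of codes achieving a pair in $\cR_\parallel(P)$. In this
subsection $X_{k,j}$, $Z_j$ and $Y_j$ denote whole length-$n$ sequences
on link $j$, and omitting $j$ means taking all links. Put
\begin{equation}
U=X_1+Z,\qquad\text{so that}\qquad Y=U+X_2.
\end{equation}
The pair $(W_1,U)$ is independent of $(W_2,X_2)$.

We subtract $n\log(\pi e)$ per link from all differential entropies, so
that $h(Z_j)=0$. This affects neither the chain rule nor mutual
information. Define
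\begin{equation}
e_j=h(U_j|U_{<j}),\qquad L=n\log(2+4P).
\end{equation}
For large $n$, the sequences $U_j$ and $Y_j$ have average power at most
$2+4P$ by \eqref{eq:power}. The Gaussian bound on entropy, together
with $e_j\ge h(U_j|U_{<j},X_1)=h(Z_j)$, gives
\begin{equation}
0\le e_j\le L,\qquad h(Y_j)\le L.\label{eq:range}
\end{equation}
Moreover, for every set $\cJ$ of links,
\begin{equation}
h(U_\cJ|U_{\cJ^c})=\sum_{j\in\cJ}h(U_j|U_{<j},U_{\cJ^c})
\le\sum_{j\in\cJ}e_j.\label{eq:chain}
\end{equation}
Equality holds if $\cJ$ consists of the last $|\cJ|$ links, because
$U_{\cJ^c}$ is then part of $U_{<j}$ for each $j\in\cJ$.

\begin{lemma}
\label{lem:two}
Let $\cJ_k$ be any set of $m_k$ links of user $k$. Then
\begin{align}
H(W_1)&\le h(U_{\cJ_1}|U_{\cJ_1^c})+n\delta_n,\label{eq:b1}\\
H(W_2)&\le m_2L-h(U_{\cJ_2}|U_{\cJ_2^c})+n\delta_n.\label{eq:b2}
\end{align}
\end{lemma}
\begin{IEEEproof}
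User $k$ has $r_k-m_k\le N_E$ links outside $\cJ_k$. Some eavesdropper
therefore observes exactly $X_{k,\cJ_k^c}$, and \eqref{eq:secrecy} gives
$I(W_k;X_{k,\cJ_k^c})\le n\delta_n$. Now $U_{\cJ_1^c}$ is
$X_{1,\cJ_1^c}$ plus independent noise, and $Y_{\cJ_2^c}$ is
$X_{2,\cJ_2^c}$ plus the independent term $U_{\cJ_2^c}$. By data
processing,
\begin{equation}
I(W_1;U_{\cJ_1^c})\le n\delta_n,\qquad
I(W_2;Y_{\cJ_2^c})\le n\delta_n.\label{eq:leak}
\end{equation}

Since $X_2$ is independent of $(W_1,U)$, we have
$I(W_1;Y)\le I(W_1;U)$. Fano's inequality and \eqref{eq:leak} then yield
\begin{align}
H(W_1)-n\delta_n&\le I(W_1;U_{\cJ_1}|U_{\cJ_1^c})\notag\\
&\le h(U_{\cJ_1}|U_{\cJ_1^c})-h(U_{\cJ_1}|U_{\cJ_1^c},W_1,X_1).\notag
\end{align}
The last term is $h(Z_{\cJ_1})=0$, which proves \eqref{eq:b1}. In the
same way,
\begin{align}
H(W_2)-n\delta_n&\le I(W_2;Y_{\cJ_2}|Y_{\cJ_2^c})\notag\\
&\le h(Y_{\cJ_2})-h(Y_{\cJ_2}|Y_{\cJ_2^c},W_2,X_2).\notag
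\end{align}
The first term is at most $m_2L$ by \eqref{eq:range}. The second equals
$h(U_{\cJ_2}|U_{\cJ_2^c})$, since $U=Y-X_2$ is independent of
$(W_2,X_2)$. This proves \eqref{eq:b2}.
\end{IEEEproof}

There are finitely many choices of $\cJ_k$, so one sequence $\delta_n$
serves for all of them, and the choice may depend on $n$. Let
\begin{equation}
f=\min\{|\cB|,m_1\},\qquad g=\min\{|\cB|,m_2\},
\end{equation}
and note that $f\le g$. By \eqref{eq:sizes},
$m_1-f=[r_0-r_2-N_E]^+$ and $m_2-g=[r_0-r_1-N_E]^+$, so that
\begin{equation}
p_3=(m_1,\,m_2-g),\qquad p_4=(m_1-f,\,m_2).\label{eq:corners}
\end{equation}
Let $\cG\subseteq\cB$ be the last $g$ links. By \eqref{eq:range} there is
a $\theta\in[0,1]$ with
\begin{equation}
\sum_{j\in\cG}e_j=\theta gL.\label{eq:theta}
\end{equation}

For user~2, let $\cJ_2$ be the last $m_2$ links. They belong to user~2
and include $\cG$. From \eqref{eq:b2}, the case of equality in
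\eqref{eq:chain}, and $e_j\ge0$,
\begin{equation}
H(W_2)-n\delta_n\le m_2L-\sum_{j\in\cJ_2}e_j\le(m_2-\theta g)L.
\label{eq:final2}
\end{equation}

For user~1, let $\cF$ consist of $f$ links of $\cG$ with the smallest
values of $e_j$. Then $\sum_{j\in\cF}e_j\le\theta fL$ by
\eqref{eq:theta}. Extend $\cF$ in any way to a set $\cJ_1$ of $m_1$ links
of user~1. From \eqref{eq:b1}, \eqref{eq:chain}, and $e_j\le L$,
\begin{equation}
H(W_1)-n\delta_n\le\sum_{j\in\cJ_1}e_j\le(m_1-f+\theta f)L.
\label{eq:final1}
\end{equation}

Divide \eqref{eq:final2} and \eqref{eq:final1} by $n$, and let
$n\to\infty$ along a subsequence on which $\theta$ converges. In view of
\eqref{eq:corners}, we obtain, coordinatewise,
\begin{equation}
(R_{s,1},R_{s,2})\le\bigl(\theta p_3+(1-\theta)p_4\bigr)\log(2+4P).
\end{equation}
Hence $\cR_\parallel(P)\subseteq\log(2+4P)\cdot\cD$, which completes the
proof for the parallel model.

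\begin{remark}
No step divides by $f$ or $g$, and any of the sets above may be empty.
The argument therefore includes $N_E=0$, $N_E\ge r_k$ and
$\cB=\emptyset$.
\end{remark}

\section{General MIMO-MAC}
\label{sec:general}
We now show that the general channel and the parallel model can
simulate each other at the cost of a constant factor in power.

\subsection{Change of Basis}
The column spaces of $\bH_1$ and $\bH_2$ intersect in a space of
dimension $r_1+r_2-r_0$. Choose a basis of the intersection, indexed by
$\cB$. Extend it by vectors indexed by $\cA$ to a basis of the first
column space, and by vectors indexed by $\cC$ to a basis of the second.
These $r_0$ vectors span the sum of the two spaces and so are linearly
independent. Let $\bV$ be the $N_R\times r_0$ matrix having them as
columns, scaled so that $\|\bV\|\le1$.

Then $\bV^\dagger\bV=\bI$, and $\bV$ maps the vectors supported on the
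links of user $k$ bijectively onto the column space of $\bH_k$.

\subsection{Converse}
Given a code for \eqref{eq:main}, let user $k$ send
$\bS_k=\bV^\dagger\bH_k\bX_k$ over the parallel model. This vector is
supported on the links of user $k$, and $\bV\bS_k=\bH_k\bX_k$. The
receiver gets $\bS_1+\bS_2+\bZ'$ with
$\bZ'\sim\mathcal{CN}(\mathbf 0,\bI)$. It multiplies by $\bV$ and adds
independent Gaussian noise of covariance $\bI-\bV\bV^H\succeq0$. This
reproduces the channel \eqref{eq:main}, so the original decoder can be
used.

An eavesdropper on $(\bS_1,\bS_2)$ with matrices $\tH_k(i)$ is an
eavesdropper on $(\bX_1,\bX_2)$ with matrices
$\tH_k(i)\bV^\dagger\bH_k$. Secrecy is therefore preserved, and
\begin{equation}
\cR(P)\subseteq\cR_\parallel(\alpha P),\qquad
\alpha=\max_k\|\bV^\dagger\bH_k\|^2.\label{eq:up}
\end{equation}

\subsection{Achievability}
Given a code for the parallel model with inputs $\bS_k$, let user $k$
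send $\bX_k=\sigma\bH_k^\dagger\bV\bS_k$, where
$\sigma=\|\bV^\dagger\|$. Since $\bV\bS_k$ lies in the column space of
$\bH_k$, we have $\bH_k\bX_k=\sigma\bV\bS_k$. The receiver computes
\begin{equation}
\sigma^{-1}\bV^\dagger\bY=\bS_1+\bS_2+\sigma^{-1}\bV^\dagger\bZ.
\end{equation}
The noise here has covariance at most $\bI$, and adding independent
Gaussian noise raises it to $\bI$. This reproduces \eqref{eq:parallel}.

Each $\bX_k$ is a fixed linear function of $\bS_k$, so every
eavesdropper on $(\bX_1,\bX_2)$ is one on $(\bS_1,\bS_2)$. Hence
\begin{equation}
\cR_\parallel(P/\beta)\subseteq\cR(P),\qquad
\beta=\sigma^2\max_k\|\bH_k^\dagger\bV\|^2.\label{eq:down}
\end{equation}
The inclusions \eqref{eq:up} and \eqref{eq:down} carry the bounds of
Section~\ref{sec:parallel} over to $\cR(P)$. This proves
\eqref{eq:sandwich} and Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:conclusion}
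We have given a short proof of the s.d.o.f.\ region found in \cite{hky},
for all channel matrices and all numbers of antennas. Once the second
eavesdropper is chosen according to the code, two eavesdroppers
suffice, and the average occupancy of a set of shared links is the
time-sharing parameter that matches the code. The argument uses the
fact that each user faces a single interferer, and we make no claim
about three or more users.

\appendices
\section{Proof of Lemma~\ref{lem:single}}
\label{app:single}
We combine artificial noise \cite{goel,hy} with the invertible hash and
the seed recycling of Bellare and Tessaro \cite{bt}. The leakage
estimate is the leftover hash lemma \cite{bbcm} in the form given by
Tyagi and Vardy \cite{tv}, and we include its proof. Terms $O(1)$ depend
only on $t$ and $N_E$.

\emph{1) An ordinary channel code.} The transmitter sends
$\bX(i)=\mathbf C(i)+\mathbf D(i)$. Here
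$\|\mathbf C(i)\|\le\sqrt P-1$, and the $\mathbf D(i)$ are i.i.d.\
uniform on the unit ball of $\mathbb C^t$. Thus $\|\bX(i)\|^2\le P$. For
$\mathbf C$ uniform on its ball,
\begin{align}
I(\mathbf C;\mathbf C+\mathbf D+\bZ)
&\ge h(\mathbf C)-h(\mathbf D+\bZ)\notag\\
&=t\log P-O(1).\notag
\end{align}
On a memoryless channel, every rate below the mutual information of an
input distribution is achievable with vanishing maximal error
probability \cite[Ch.~7]{gallager}. So for some $R=t\log P-O(1)$ there
are codebooks of length $n$, indexed by $T\in\{0,1\}^\ell$ with
$\ell=\lfloor nR\rfloor$, whose maximal error probability $\epsilon_n$
tends to $0$. If $N_E=0$ we are done, so let $N_E\ge1$.

\emph{2) Guessing the index.} Replace each $\tH(i)$ by a matrix with
$N_E$ orthonormal rows whose span contains the rows of $\tH(i)$. This
can only help the eavesdropper. Let $v_m=\pi^m/m!$ be the volume of the
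unit ball of $\mathbb C^m$. Each $\tY(i)$ lies in a fixed ball of volume
$v_{N_E}P^{N_E}$. Given $T$, the $\tY(i)$ are independent, and each has
density at most $v_{t-N_E}/v_t$, because a slice of the unit ball of
complex codimension $N_E$ has volume at most $v_{t-N_E}$. If $T$ is
uniform, any guess $T'$ formed from $\tY^n$ therefore satisfies
\begin{equation}
\Pr[T'=T]\le2^{-\ell}\!\int\max_\tau p(y|\tau)\,dy
\le2^{-\ell}\Lambda^n,\label{eq:guess}
\end{equation}
where $\Lambda=\binom{t}{N_E}P^{N_E}$. This bound does not depend on the
matrices $\tH(i)$.

\emph{3) Hashing.} Let $s=\ell-\lceil n\log(2\Lambda)\rceil$, which is
positive for large $P$ and $n$. Identify $\{0,1\}^\ell$ with the field
$\mathrm{GF}(2^\ell)$. Let the message $M$ consist of $s$ uniform bits,
let $K$ consist of $\ell-s$ further uniform bits, and let the seed
$\xi$ be a uniform nonzero field element, all independent. Send the
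codeword with index $T=\xi^{-1}\cdot(M,K)$. Then $T$ is uniform, $\xi$ is
independent of $(T,\tY^n)$, and $M$ is the first $s$ bits of $\xi T$.

Draw $T'$ from the conditional law of $T$ given $\tY^n$, using fresh
randomness, and let $M'$ be the first $s$ bits of $\xi T'$. The seed is
independent of $(T,T')$. When $T\ne T'$, the product $\xi(T-T')$ is thus
a uniform nonzero element, whose first $s$ bits vanish with probability
at most $2^{-s}$. With \eqref{eq:guess} this gives
\begin{equation}
\Pr[M'=M]\le2^{-s}+2^{-\ell}\Lambda^n\le2^{-s}(1+2^{-n}).
\end{equation}
Given $(\xi,\tY^n)$, the variables $M$ and $M'$ are independent and
identically distributed, so $\Pr[M'=M]=\mathrm E[p(M|\xi,\tY^n)]$. By
Jensen's inequality, $H(M|\xi,\tY^n)\ge-\log\Pr[M'=M]$. Hence
\begin{equation}
I(M;\tY^n|\xi)\le\log(1+2^{-n}).\label{eq:hash}
\end{equation}

\emph{4) Sending the seed.} Let $q=\lceil\log P\rceil$, and use $q+1$
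blocks of length $n$. In the first block the transmitter sends the
codeword with index $\xi$. In the others it sends independent messages
$M_1,\ldots,M_q$ as in step~3, with this same seed and otherwise fresh
randomness. The receiver decodes all indices and recovers
$W=(M_1,\ldots,M_q)$ with error probability at most $(q+1)\epsilon_n$.

The seed is independent of $W$, and given the seed the blocks are
independent. Revealing $\xi$ to the eavesdropper and applying
\eqref{eq:hash} to each message block bounds the total leakage by
$q\log(1+2^{-n})$, for every sequence of eavesdropper matrices. For
fixed $P$, both the error probability and the leakage vanish as
$n\to\infty$. Other code lengths are obtained by appending at most $q$
zero symbols. The rate tends to
\begin{equation}
\frac{q}{q+1}\bigl(R-\log(2\Lambda)\bigr)=(t-N_E)\log P-O(1),
\end{equation}
which is at least $(t-N_E)\log(\kappa P)$ for a suitable $\kappa>0$.
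Treating any surplus message bits as private randomness gives the
stated rate. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{shannon} C.~E. Shannon, ``Communication theory of secrecy
systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, pp.~656--715, 1949.

\bibitem{wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst.
Tech. J.}, vol.~54, pp.~1355--1387, 1975.

\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with
confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3,
pp.~339--348, 1978.

\bibitem{goel} S.~Goel and R.~Negi, ``Guaranteeing secrecy using
artificial noise,'' \emph{IEEE Trans. Wireless Commun.}, vol.~7, no.~6,
2008.

\bibitem{kw} A.~Khisti and G.~W. Wornell, ``Secure transmission with
multiple antennas---Part II: The MIMOME wiretap channel,'' \emph{IEEE
Trans. Inf. Theory}, vol.~56, no.~11, 2010.

\bibitem{hy} X.~He and A.~Yener, ``MIMO wiretap channels with
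arbitrarily varying eavesdropper channel states,'' arXiv:1007.4801,
2010.

\bibitem{hky} X.~He, A.~Khisti, and A.~Yener, ``MIMO multiple access
channel with an arbitrarily varying eavesdropper,'' arXiv:1203.1376,
2012. A journal version appeared in \emph{IEEE Trans. Inf. Theory},
vol.~59, no.~8, 2013; our comparisons refer to the arXiv version.

\bibitem{han} T.~S. Han, ``Nonnegative entropy measures of multivariate
symmetric correlations,'' \emph{Inf. Control}, vol.~36, no.~2,
pp.~133--156, 1978.

\bibitem{mt} M.~Madiman and P.~Tetali, ``Information inequalities for
joint distributions, with interpretations and applications,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6, 2010.

\bibitem{jml} J.~Jiang, N.~Marukala, and T.~Liu, ``Symmetrical
multilevel diversity coding and subset entropy inequalities,''
arXiv:1111.0689, 2011.

\bibitem{bbcm} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M.
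Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf.
Theory}, vol.~41, no.~6, 1995.

\bibitem{bt} M.~Bellare and S.~Tessaro, ``Polynomial-time,
semantically-secure encryption achieving the secrecy capacity,''
arXiv:1201.3160, 2012.

\bibitem{tv} H.~Tyagi and A.~Vardy, ``Universal hashing for information
theoretic security,'' arXiv:1412.4958, 2014.

\bibitem{hkybc} X.~He, A.~Khisti, and A.~Yener, ``MIMO broadcast channel
with an unknown eavesdropper: Secrecy degrees of freedom,''
arXiv:1311.2651, 2013.

\bibitem{mu1} P.~Mukherjee and S.~Ulukus, ``Secure degrees of freedom of
the multiple access wiretap channel with multiple antennas,''
arXiv:1604.03541, 2016.

\bibitem{mu2} P.~Mukherjee and S.~Ulukus, ``Secrecy in MIMO networks
with no eavesdropper CSIT,'' arXiv:1610.03475, 2016.

\bibitem{ny} M.~Nafea and A.~Yener, ``Generalizing multiple access
wiretap and wiretap II channel models: Achievable rates and cost of
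strong secrecy,'' arXiv:1802.02131, 2018.

\bibitem{gallager} R.~G. Gallager, \emph{Information Theory and Reliable
Communication}. New York: Wiley, 1968.

\end{thebibliography}

\end{document}
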